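\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pt}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the sunflower bound for subspaces that meet in a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A {\it $(k,1)$-family} is a set of $k$--dimensional subspaces of a vector space over $\F_q$, any two of which meet in a point. The sunflower bound says that such a family has $O(q^{2k-2})$ members unless they all share a point, and the best earlier improvement lowers the exponent by $1/6$. We prove that in large characteristic, and so over prime fields, the exponent can be lowered to $2k-1-\sqrt{k/2}$ for all $k\ge6$. We also show that it can be lowered to $3k/2$, unless there is an $(m,1)$-family of comparable size in a space of dimension $2m$ for some odd $m\le k$.
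\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A {\it $(k,1)$-family} over $\F_q$ is a set of $k$--dimensional subspaces of a finite dimensional vector space over $\F_q$, any two of which meet in exactly a point. Here $k\ge2$, and a {\it point} is a 1--dimensional subspace. These families are also known as 1--intersecting equidistant subspace codes. A family is a {\it sunflower} if its members all pass through one point. We write $[k]=(q^k-1)/(q-1)$ for the number of points on a member.

Sunflowers can be arbitrarily large, but the other families cannot. T.~Etzion and N.~Raviv \cite{er} deduced from a theorem of M.~Deza \cite{de} that a $(k,1)$-family with more than $[k]^2-[k]+1$ members is a sunflower. This is the {\it sunflower bound}, and it has order $q^{2k-2}$.

The known examples are much smaller when $q$ is large. The subspaces $v\wedge\F_q^{k+1}$ of $\bigwedge^2\F_q^{k+1}$ form a family with $[k+1]$ members \cite{er}, and a conjecture attributed to Deza asserts that every larger family is a sunflower. Etzion and Raviv found an exception with $q=2$ and $k=3$, but the order of magnitude $q^k$ is still plausible for fixed $k$.

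The families with $k=3$ were almost completely classified by A.~Beutelspacher, J.~Eisfeld and J.~M\"uller \cite{bem}. For $k\ge5$, D.~Bartoli, A.-E.~Riet, L.~Storme and P.~Vandendriessche \cite{brsv} improved a lower order term of the sunflower bound. A.~Blokhuis, M.~De Boeck and J.~D'haeseleer \cite{bdd} then gained a factor of order $q^{1/6}$ for all $k\ge4$. As far as we know, theirs is the best published bound for large $q$.

In particular it has been open whether the exponent is $2k-O(1)$. We show that it is not, when the characteristic is large.

\begin{theorem}\label{main1}
Let $k\ge6$. There is a constant $C=C(k)$ such that, over any field $\F_q$ of characteristic at least $C$, a $(k,1)$-family that is not a sunflower has at most
$$
C\,q^{2k-1-\sqrt{k/2}}
$$
members.
\end{theorem}

After enlarging $C$, the bound holds for every prime $q$, as the small primes are covered by the sunflower bound.

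Most of the proof gives a saving that is linear in $k$, and only one configuration prevents us from obtaining this in general. Let $M(m,q)$ be the largest size of an $(m,1)$-family in $\F_q^{2m}$.

\begin{theorem}\label{main2}
Let $k\ge3$. There is a constant $C=C(k)$ such that, over any field $\F_q$ of characteristic at least $C$, a $(k,1)$-family that is not a sunflower has at most
$$
C\Big(q^{3k/2}+\max_{3\le m\le k,\ m\ \mathrm{odd}}M(m,q)\Big)
$$
members.
\end{theorem}

We do not reach the conjectured order $q^k$, which remains open.

The starting point is that a large family lies on an algebraic family of subspaces. Its intersection points then lie on a variety $\V$ of even dimension $2s$, and those on a single member lie on a subvariety of dimension $s$. If these subvarieties are curved, the second fundamental form of $\V$ limits the number of members through a point. If they are linear, we count tangent hyperplanes, and find that $\V$ is a hypersurface whose Gauss map restricts to a Cremona transformation on each member. A large family forces this transformation and its inverse to have small degree. Warning's theorem then provides many rational points at which it is not a local isomorphism, and we show that there cannot be so many.

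The use of ultraproducts to pass to an algebraic family is standard; see E.~Hrushovski \cite{hr} and T.~Tao \cite{ta}. Smooth varieties of dimension $2s$ that are swept out by $s$--planes were classified by E.~Sato \cite{sa}, but $\V$ may be very singular, and we will not use a classification. Cremona transformations that are determined by bilinear equations, as ours will be, are studied in \cite{rs}.

The theorems are proved in Section~\ref{proofs}. In Section~\ref{sharp} we show that two of the steps are sharp.

\section{Geometric preliminaries}\label{prelim}

We will use three classical results.

{\it Warning's theorem} \cite{wa}. Forms over $\F_q$ in $n$ variables, whose degrees are positive and add up to $g<n$, have at least $q^{n-g}$ common zeros in $\F_q^n$.

{\it The Lang--Weil estimate} \cite{lw}. A variety of dimension $d$ over $\F_q$ has $O(q^d)$ rational points, and it has $(1+O(q^{-1/2}))q^d$ of them if it is geometrically irreducible. The constants depend only on the number and degrees of the polynomials that define the variety, and on the number of variables.

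{\it Fubini's theorem} (see \cite[Theorem 1.1]{lr}). Consider an irreducible complex projective hypersurface of dimension at least two. Suppose that near a general point it is the graph of a function $f_2+f_3+\cdots$ in affine coordinates, where $f_j$ is homogeneous of degree $j$, and where $f_2$ is nondegenerate and divides $f_3$. Then the hypersurface is a quadric.

If $p$ is a smooth point of $Y\subset\PP(V)$, we write $\widehat T_pY\subset V$ for the tangent space to the cone over $Y$. The {\it second fundamental form} $\II$ is the symmetric bilinear map on $\widehat T_pY/p$, with values in $V/\widehat T_pY$, that is obtained by taking second derivatives of a parametrization. It is compatible with restriction to subvarieties. Over $\C$, it vanishes at a general point of an irreducible variety only if the variety is linear. See \cite[Chapter 3]{il}.

The first lemma collects some well known counting arguments.

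\begin{lemma}\label{count}
Let $X$ be a $(k,1)$-family over $\F_q$.
\begin{itemize}
\item[(i)] If $X$ is not a sunflower, then each point is on at most $[k]$ members, and $|X|\le[k]^2$.
\item[(ii)] If $X$ lies in a space of dimension $2k-1$, then $|X|\le2q^k$.
\item[(iii)] If $k\ge3$ and the members lie on a smooth quadric in $\PP^{2k-1}$, then $|X|\le4q^k$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), the members through a point $p$ meet a member that misses $p$ in distinct points. The bound on $|X|$ follows by summing over the points of one member.

For (ii), the annihilators of the members have dimension $k-1$ and pairwise meet trivially, so that $|X|\le(q^{2k-1}-1)/(q^{k-1}-1)$.

For (iii), the quadric is hyperbolic, and so has $(q^{k-1}+1)[k]$ points. Let $N=|X|$, and let $n_p$ be the number of members through $p$. Then $\sum n_p=N[k]$ and $\sum n_p^2=N([k]+N-1)$. By the Cauchy--Schwarz inequality,
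$$
N[k]\le(q^{k-1}+1)([k]+N-1).
$$
As $[k]-q^{k-1}-1\ge q^{k-2}$, we obtain $Nq^{k-2}\le4q^{2k-2}$.
\end{proof}

The next two lemmas will be applied to the tangent spaces of the members through a point. In both of them $q$ is odd, $T$ is a vector space of dimension $2s$ over $\F_q$, and $T_1,\ldots,T_r$ are pairwise complementary subspaces of dimension $s$. By counting vectors, $r\le q^s+1$.

\begin{lemma}\label{split}
Let $Q\neq0$ be a symmetric bilinear form on $T$ that vanishes on each $T_i\times T_i$. If $Q$ is degenerate, then $r\le q^{s/2}+1$. If $Q$ is nondegenerate and $r\ge3$, then $s$ is even.
\end{lemma}

\begin{proof}
We can suppose that $r\ge2$. Let $R$ be the radical of $Q$. For $i\neq j$, the form is determined by the pairing of $T_i$ with $T_j$, and $R$ is the sum of the left and right kernels of this pairing. These kernels have equal dimension, so that
\begin{equation}\label{rad}
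R=(R\cap T_i)\oplus(R\cap T_j),\qquad \dim(R\cap T_i)=\tfrac12\dim R=:h.
\end{equation}
If $Q$ is degenerate, then $0<h<s$. The spaces $R\cap T_i$ are pairwise complementary in $R$, and the images of the $T_i$ are pairwise complementary in $T/R$. Thus $r\le q^{\min\{h,s-h\}}+1$.

If $Q$ is nondegenerate, write $T_3$ as the graph of an isomorphism $\phi:T_1\to T_2$. Then $Q(u,\phi u')$ is a nondegenerate alternating form on $T_1$, and so $s$ is even.
\end{proof}

\begin{lemma}\label{local}
Let $B:T\times T\to E$ be a symmetric bilinear map, and let $E_i$ be the span of $B(T_i,T_i)$. Suppose that $1\le\dim E_i\le l$ for all $i$, and that $E_i\cap E_j=0$ for $i\neq j$. Then
$$
r=O(q^{s/2+l}),
$$
where the constant depends only on $s$ and $l$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, and after decreasing $l$, we can suppose that $\dim E_i=l$ for all $i$. We can suppose that $s>2l$, as otherwise the bound $r\le q^s+1$ is enough. We can also suppose that $E$ is spanned by the values of $B$. Let $\nu=\dim E$. As the $E_i$ meet trivially,
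\begin{equation}\label{pack}
r\le2q^{\nu-l}.
\end{equation}

On $T_i$, the equation $B(m,m)=0$ is a system of $l$ quadratic equations. By Warning's theorem it has at least $q^{s-2l}/2$ nonzero solutions, so there are at least $rq^{s-2l}/2$ nonzero solutions in $T$. Among these, fix an $m$ for which the rank $j$ of $B(m,\cdot)$ is least. The Zariski tangent space to the scheme $\{B(u,u)=0\}$ at a point $u$ is the kernel of $B(u,\cdot)$. Thus the nonzero rational solutions all lie on components of dimension at most $2s-j$, and there are $O(q^{2s-j})$ of them. Comparing the two counts,
\begin{equation}\label{rank}
rq^j=O(q^{s+2l}).
\end{equation}

If $\nu-j\le l$, then (\ref{pack}) gives $r\le2q^j$, and (\ref{rank}) gives $r^2=O(q^{s+2l})$, as required.

Otherwise, choose $\xi\in E^*$ uniformly at random from the annihilator of $B(m,T)$. Then $\xi$ vanishes on $E_i$ with probability at least $q^{-l}$, while $\xi=0$ with probability at most $q^{-l-1}$. Hence some $\xi\neq0$ in this annihilator vanishes on at least $rq^{-l}/2$ of the $E_i$. The form $\xi\circ B$ is nonzero, and it has $m$ in its radical. By Lemma~\ref{split}, we have $rq^{-l}/2\le q^{s/2}+1$.
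\end{proof}

\section{The main argument}\label{argument}

Fix $k\ge3$. Throughout this section we consider a sequence of fields $\F_{q_i}$, whose characteristics tend to infinity, and a sequence of $(k,1)$-families $X_i$ over these fields. We suppose that no $X_i$ is a sunflower, and that
\begin{equation}\label{big}
|X_i|/q_i^{3k/2}\to\infty.
\end{equation}

We can suppose that $X_i$ lies in $\F_{q_i}^{7k}$. Indeed, choose three members with no common point. By Lemma~\ref{count}(i), their sum and the sums of all pairs of members contain fewer than $q_i^{7k}$ vectors in total. A random linear map to $\F_{q_i}^{7k}$ kills a given nonzero vector with probability $q_i^{-7k}$, so some linear map is injective on all of these sums.

Fix a nonprincipal ultrafilter, and let $F$, $X$, $q$ and $N$ be the ultraproducts of the $\F_{q_i}$, $X_i$, $q_i$ and $|X_i|$. The field $F$ has characteristic zero and the cardinality of the continuum, so we can identify its algebraic closure with $\C$. The words irreducible and general will refer to $\C$. A point or subspace is {\it rational} if it is defined over $F$.

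All counting is done in the fields $\F_{q_i}$. We write $A\ls B$ if $A/B$ is bounded along the ultrafilter, and $A=o(B)$ if it tends to zero. A variety over $F$ is an ultraproduct of varieties of bounded complexity, and almost all of these have the same dimension, and are geometrically irreducible if it is irreducible. Thus a variety of dimension $d$ over $F$ has $\ls q^d$ rational points, and an irreducible one has $(1+o(1))q^d$. As $X$ consists of all sequences of members, an estimate that holds for each element of $X$ holds uniformly.

The rest of the section is devoted to the following lemma.

\begin{lemma}\label{key}
There are an even integer $s$, with $2\le s\le k-1$, and integers $d,d'\ge2$, such that
\begin{itemize}
\item[(a)] $N\ls M(s+1,q)$,
\item[(b)] $q^{d}\ls q^{2s}/N$ and $q^{d'}\ls q^{2s}/N$,
\item[(c)] $N\ls q^{3s/2+dd'-1}$.
\end{itemize}
\end{lemma}

We are free to replace $X$ by a subfamily of size $\gs N$. By (\ref{big}) and Lemma~\ref{count}(i), such a subfamily is not a sunflower.

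Consider the closed subvarieties of the Grassmannian that are defined over $F$, irreducible over $F$, and contain $\gs N$ members of $X$. Let $Z$ be one of least dimension, and discard the members outside $Z$. Every proper closed subvariety of $Z$ that is defined over $F$ contains $o(N)$ members. In particular most members are smooth points of $Z$, so that $Z$ is irreducible over $\C$. Taking unions of conjugates, we see that every proper closed subvariety of $Z$ contains $o(N)$ members. We express this by saying that $X$ is {\it generic} in $Z$. It allows us to discard the members that lie outside any given dense open subset of $Z$, and we will do so without further comment.

Let $V$ be the ambient space, and write $W_x\subset V$ for the subspace that corresponds to $x\in Z$. As $X$ is Zariski dense in $Z$, the pairs $(x,y)$ for which $W_x\cap W_y$ is a point form a dense open set $Y\subset Z\times Z$. Let $v:Y\to\PP(V)$ send a pair to its point of intersection, and define
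$$
\V=\overline{v(Y)},\qquad I=\overline{\{(x,v(x,y)):(x,y)\in Y\}}\subset Z\times\PP(V).
$$
These varieties are irreducible and defined over $F$. Let $S_x\subset\PP(W_x)\cap\V$ be the fibre of $I$ over $x$. For general $x$ it is the closure of the image of $v(x,\cdot)$, and so it is irreducible. We define $s$ to be its dimension. As $X$ is not a sunflower, $s\ge1$.

\begin{lemma}\label{linear}
The variety $\V$ has dimension $2s$, and $S_x$ is a linear space for general $x$.
\end{lemma}

\begin{proof}
For general $p\in\V$, the set $Z_p=\{x:p\in S_x\}$ has pure dimension $\dim Z+s-\dim\V$. The fibre $v^{-1}(p)$ is equal to $Y\cap(Z_p\times Z_p)$, which is a nonempty open subset of $Z_p\times Z_p$. Thus
$$
2\dim Z-\dim\V=2(\dim Z+s-\dim\V),
$$
and so $\dim\V=2s$.

Suppose that the general $S_x$ is not linear. For $(x,p)$ in a dense open subset of $I$, both $\V$ and $S_x$ are smooth at $p$, and the second fundamental form of $S_x$ at $p$ is nonzero. Each $x\in X$ occurs in $\gs q^s$ such pairs with $p$ rational, while $\V$ has $\ls q^{2s}$ rational points. Hence some rational $p$ occurs with $r\gs N/q^s$ members.

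Write $\widehat T=\widehat T_p\V$ and $\widehat T_x=\widehat T_pS_x\subset W_x$. For any two of the $r$ members we have $W_x\cap W_y=p$. By counting dimensions, $\widehat T=\widehat T_x+\widehat T_y$, so the spaces $\widehat T_x/p$ are pairwise complementary in $\widehat T/p$. It also follows that $W_x\cap\widehat T=\widehat T_x$. The images of $W_x$ and $W_y$ in $V/\widehat T$ therefore have dimension $l=k-1-s$. They meet trivially, as $W_x+W_y$ has dimension $2s+1+2l$.

The second fundamental form of $\V$ restricts to that of $S_x$ on $\widehat T_x/p$. This restriction is nonzero, and takes its values in the image of $W_x$. By Lemma~\ref{local}, we have $r\ls q^{s/2+l}$, so that
$$
N\ls q^{3s/2+l}\le q^{3(k-1)/2}.
$$
This contradicts (\ref{big}).
\end{proof}

For general $x$ we can now write $S_x=\PP(W'_x)$, where $\dim W'_x=s+1$. For distinct $x,y\in X$ we have $W_x'\cap W_y'=W_x\cap W_y$. Thus the $W'_x$ with $x\in X$ form an $(s+1,1)$-family of the same size, which is not a sunflower, and which is generic in the closure of the image of $x\mapsto W'_x$. We replace $X$ by this family, $Z$ by this closure, and $V$ by the span of $\V$. From now on
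$$
\dim W_x=s+1,\qquad I=\{(x,b):b\in\PP(W_x)\},\qquad \dim V=n=2s+1+e,
$$
where $e\ge0$. By (\ref{big}) and Lemma~\ref{count}(i),
\begin{equation}\label{range}
q^{3(s+1)/2}=o(N)\qquad\text{and}\qquad N\ls q^{2s},
\end{equation}
so that $s>3$. By Lemma~\ref{count}(ii), we have $e\ge1$.

We will use the same letter for a point and for a vector that spans it. At a smooth point $x$, the tangent space to $Z$ is a subspace $\A_x\subset\mathrm{Hom}(W_x,V/W_x)$. For $b\in W_x$, define
$$
\tau_x(b)=\{w\in V: w+W_x\in\A_xb\}.
$$
The differential of the projection $I\to\PP(V)$ at $(x,b)$ has image $\tau_x(b)/\pt{b}$. As the characteristic is zero, $\tau_x(b)=\widehat T_b\V$ for general $(x,b)$, and so $\dim\tau_x(b)\le2s+1$ always. We say that $b$ is {\it focal on $x$} if this inequality is strict.

Suppose that $(x,y)\in Y$ and $v(x,y)=b$. The derivative of $v(\cdot,y)$ at $x$ in the direction $A\in\A_x$ is the element of $W_y/\pt{b}$ that is congruent to $Ab$ modulo $W_x$. Thus, if $b$ is not focal on $x$, then
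\begin{equation}\label{span}
\tau_x(b)=W_x+W_y,\qquad\text{and $v(\cdot,y)$ is a submersion to $\PP(W_y)$ at $x$.}
\end{equation}

Let $Z^\circ$ be the set of smooth points $x\in Z$ such that the general point of $\PP(W_x)$ is not focal, and such that the images of the elements of $\A_x$ span $V/W_x$. This set is open, and it is dense by (\ref{span}), as the general $W_y$ span $V$. We suppose that $X\subset Z^\circ$.

A {\it flag of $x\in Z^\circ$} is a pair $(b,\xi)\in\PP(W_x)\times\PP(V^*)$ such that $\xi$ vanishes on $\tau_x(b)$. For $\xi\in\PP(W_x^\perp)$, we define the {\it contact space}
$$
C_x(\xi)=\{b\in W_x:\xi(Ab)=0\text{ for all }A\in\A_x\}.
$$
This is a linear subspace of $W_x$, and it is a proper subspace by the definition of $Z^\circ$.

The first part of the next lemma rests on the classical fact that conormal varieties are isotropic.

\begin{lemma}\label{focal}
There are $\ls q^{2s+e-1}$ rational pairs $(b,\xi)$ that are flags of some $x\in Z^\circ$. There are $\ls q^{5s/2}$ pairs $(x,b)$ with $x\in X$ and $b$ a rational point that is focal on $x$.
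\end{lemma}

\begin{proof}
Consider an irreducible component of the variety of triples $(x,b,\xi)$, where $(b,\xi)$ is a flag of $x$. A tangent vector $(A,\dot b,\dot\xi)$ at a smooth point has $A\in\A_x$ and $\dot b\equiv Ab$ modulo $W_x$, so that $\xi(\dot b)=0$. The equation $\xi(db)=0$ defines a contact structure on the manifold $\{(b,\xi):\xi(b)=0\}$, which has dimension $2n-3$. By generic smoothness, the image of our component in this manifold is an integral variety of the contact structure. It therefore has dimension at most $n-2=2s+e-1$, and the first bound follows.

Let $\mathcal T$ be the closure of the set of pairs $(b,\tau_x(b))$, with $b$ not focal on $x$. It is irreducible, and its general element is $(b,\widehat T_b\V)$, so it has dimension $2s$. For a rational point $b$, let $f_b$ be the number of rational flags $(b,\xi)$, let $t_b$ be the number of rational elements $(b,\tau)\in\mathcal T$, and let $i_b$ be the number of members of $X$ on which $b$ is focal. We have
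$$
\sum_bf_b\ls q^{2s+e-1},\qquad\sum_bt_b\ls q^{2s},\qquad i_b\le[s+1],
$$
where the last bound is Lemma~\ref{count}(i).

Suppose that $b$ is focal on $x\in X$. Join $b$ to a rational point of $\PP(W_x)$ that is not focal. The map $\tau_x$, from this line to the Grassmannian, extends over $b$. We obtain a rational $\tau\supset W_x$ with $(b,\tau)\in\mathcal T$. The annihilator of $\tau_x(b)$ has dimension at least $e+1$, and that of $\tau$ has dimension $e$. Thus $x$ has at least $q^e$ rational flags $(b,\xi)$ for which $\xi$ does not vanish on $\tau$.

Two members cannot give the same pair $(\tau,\xi)$, for they would both lie in the $2s$--dimensional space $\tau\cap\ker\xi$. Hence $i_bq^e\le f_bt_b$, and so $i_b^2\ls q^{s-e}f_bt_b$. By the Cauchy--Schwarz inequality,
$$
\sum_bi_b\ls q^{(s-e)/2}\Big(\sum_bf_b\Big)^{1/2}\Big(\sum_bt_b\Big)^{1/2}\ls q^{(5s-1)/2},
$$
which gives the second bound.
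\end{proof}

A flag $(b,\xi)$ of $x$, with $b$ not focal on $x$, will be called {\it ordinary} if $C_x(\xi)=\pt{b}$, and {\it degenerate} otherwise.

\begin{lemma}\label{degenerate}
A rational pair $(b,\xi)$ is a degenerate flag of at most $q^{s/2}+1$ members of $X$. If it is an ordinary flag of three members, then $s$ is even.
\end{lemma}

\begin{proof}
Let $(b,\xi)$ be a flag of $x\in Z^\circ$, with $b$ not focal. The projection $I\to\PP(V)$ has its maximal rank at $(x,b)$. It therefore maps a small neighbourhood of $(x,b)$ onto a complex submanifold $G_x$ of dimension $2s$, with $\widehat T_bG_x=\tau_x(b)$. Let $\II$ be the second fundamental form of $G_x$ at $b$. Then $Q=\xi\circ\II$ is a symmetric bilinear form on $\tau_x(b)/\pt{b}$, and it vanishes on $W_x/\pt{b}$.

Given $A\in\A_x$, choose a curve $x(\epsilon)$ in $Z$ with $x(0)=x$ and tangent $A$. Choose linear isomorphisms $\iota_\epsilon:W_x\to W_{x(\epsilon)}$ that depend holomorphically on $\epsilon$, with $\iota_0$ the identity. For $u\in W_x$, the surface $\iota_\epsilon(b+tu)$ lies in the cone over $G_x$. Applying $\xi$ to its mixed second derivative at the origin, we obtain
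\begin{equation}\label{hess}
\xi(Au)=Q(u,Ab).
\end{equation}
The vectors $Ab$ fill out $\tau_x(b)/W_x$. Thus $C_x(\xi)/\pt{b}$ is the intersection of $W_x/\pt{b}$ with the radical of $Q$. In particular $Q\neq0$, as $C_x(\xi)\neq W_x$.

Now suppose that $x,y\in X$ are distinct, that $(b,\xi)$ is a flag of both, and that $b$ is focal on neither. By (\ref{span}), the map $v$ has rank $2s$ at $(x,y)$. The image of a small neighbourhood of $(x,y)$ lies in both $G_x$ and $G_y$, so these manifolds agree near $b$. Thus the space $T=\tau_x(b)/\pt{b}$ and the form $Q$ are the same for all such members. The subspaces $W_x/\pt{b}$ are pairwise complementary in $T$, and $Q$ vanishes on each of them. By (\ref{hess}) the form is defined over $F$, and by (\ref{rad}) it is degenerate precisely when the flag is. Both claims now follow from Lemma~\ref{split}.
\end{proof}

Let $\phi_x$ be the number of rational focal points on $x\in X$, and let $\psi_x$ be the number of its rational degenerate flags. By Lemmas~\ref{focal} and~\ref{degenerate},
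\begin{equation}\label{bad}
\sum_{x\in X}\phi_x\ls q^{5s/2}\qquad\text{and}\qquad\sum_{x\in X}\psi_x\ls q^{5s/2+e-1}.
\end{equation}

\begin{lemma}\label{median}
We have $e=1$, and $s$ is even. For general $(x,b)\in I$, the unique flag $(b,\xi)$ of $x$ is ordinary.
\end{lemma}

\begin{proof}
Each rational point of $\PP(W_x)$ that is not focal belongs to $[e]$ rational flags of $x$. Each of the $[s+e]$ rational points of $\PP(W_x^\perp)$ belongs to at most one ordinary flag of $x$. Thus
$$
([s+1]-\phi_x)[e]\le[s+e]+\psi_x.
$$
If $e\ge2$, then $[s+1][e]-[s+e]\ge q^{s+e-2}$. Summing over $X$ and using (\ref{bad}), we obtain $Nq^{s+e-2}\ls q^{5s/2+e-1}$. This gives $N\ls q^{3s/2+1}$, which contradicts (\ref{range}). Hence $e=1$.

By (\ref{range}) and (\ref{bad}), the members of $X$ have $\gs Nq^s$ rational ordinary flags in total. Being ordinary is an open condition on $(x,b)$, so the last claim follows. By Lemma~\ref{focal} there are $\ls q^{2s}$ rational flags, and so one of them is an ordinary flag of $\gs N/q^s$ members. By Lemma~\ref{degenerate}, the integer $s$ is even.
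\end{proof}

As $n=2s+2$, we have proved part (a) of Lemma~\ref{key}. It also follows that $\V$ is a hypersurface. For general $x$, define a rational map
$$
\gamma_x:\PP(W_x)\dashrightarrow\PP(W_x^\perp),\qquad \gamma_x(b)=\tau_x(b)^\perp.
$$
Both spaces have dimension $s$, and by Lemma~\ref{median} the map is birational, with inverse $\xi\mapsto C_x(\xi)$. Write $\gamma_x$ and its inverse using coprime forms, of degrees $d$ and $d'$ respectively. These degrees are constant for general $x$, and we suppose that they are the same for all $x\in X$. For such $x$ the forms can be taken over $F$.

\begin{lemma}\label{degree}
We have $q^d\ls q^{2s}/N$ and $q^{d'}\ls q^{2s}/N$.
\end{lemma}

\begin{proof}
Let $x$ be general, let $\ell\subset W_x$ be a general 2--dimensional subspace, and let $h$ be the rank of the restriction map $\A_x\to\mathrm{Hom}(\ell,V/W_x)$. By generic smoothness, the lines that lie in some $\PP(W_y)$, with $y\in Z$, form a variety of dimension $2s-2+h$. Each member of $X$ contains at least $q^{2s-2}$ rational lines, and no line lies in two members. Hence $N\ls q^h$.

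The forms that define $\gamma_x$ have no common zero on $\PP(\ell)$, so they give an exact sequence of vector bundles on this line,
$$
0\to\mathcal N\to(V/W_x)\otimes\OO(1)\to\OO(d+1)\to0.
$$
The bundle $\mathcal N$ has rank $s$ and degree $s-d$. As $\gamma_x(b)$ vanishes on $Ab$, the restriction of each $A\in\A_x$ to $\ell$ is a global section of $\mathcal N$. These sections span the fibre at every point that is not focal. Thus $\mathcal N$ is a sum of line bundles of nonnegative degree, and
$$
h\le h^0(\mathcal N)=2s-d.
$$
This proves the first bound.

As $n=2s+2$, the annihilators $W_x^\perp$ also form an $(s+1,1)$-family. The tangent space acts on $W_x^\perp$ by $\xi\mapsto-\xi\circ A$. For general $\xi$, these functionals span the annihilator of $C_x(\xi)$ in $W_x^*$, which has dimension $s$. The same argument therefore applies to the annihilators, with $\gamma_x^{-1}$ in place of $\gamma_x$, and gives the second bound.
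\end{proof}

\begin{lemma}\label{quadric}
We have $d,d'\ge2$.
\end{lemma}

\begin{proof}
The inverse of a linear map is linear, so it is enough to exclude $d=1$. Suppose that $d=1$, and let $(x,y)$ be a general pair, so that $p=v(x,y)$ is a general point of $\V$. Choose affine coordinates $(u,w,z)\in\C^s\times\C^s\times\C$, centred at $p$, in which
$$
\PP(W_x)=\{w=0,\ z=0\},\qquad\PP(W_y)=\{u=0,\ z=0\}.
$$
By (\ref{span}), near $p$ the hypersurface $\V$ is a graph $z=f(u,w)$, and $f(u,0)=f(0,w)=0$. Thus
$$
f=\beta(u,w)+f_{21}(u,w)+f_{12}(u,w)+\cdots,
$$
where $\beta$ is bilinear, $f_{ij}$ has degree $i$ in $u$ and degree $j$ in $w$, and the omitted terms have degree at least four. The flag of $x$ at $p$ is ordinary, so $\beta$ is nondegenerate by (\ref{hess}).

The tangent hyperplane to $\V$ at $(u,0,0)$ is $z=\partial_wf(u,0)\cdot w$. As $\gamma_x$ is linear, there is a linear form $\lambda$ such that
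$$
\partial_wf(u,0)\cdot w=\frac{\beta(u,w)}{1+\lambda(u)}.
$$
Hence $f_{21}=-\lambda(u)\beta(u,w)$. In the same way, as $\gamma_y$ is linear, $f_{12}$ is divisible by $\beta$. By Fubini's theorem $\V$ is a quadric, and it is smooth because $\beta$ is nondegenerate. It is defined over $F$ and contains every member of $X$. By Lemma~\ref{count}(iii) we have $N\ls q^{s+1}$, which contradicts (\ref{range}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
It remains to prove (c). Let $g=dd'-1$, so that $g\ge3$. We can suppose that $g\le s$, as otherwise (c) follows from (\ref{range}).

Fix $x\in X$. Composing the forms that define $\gamma_x$ and its inverse, we obtain an identity
$$
\gamma_x^{-1}(\gamma_x(b))=H_x(b)\,b,
$$
where $H_x$ is a form of degree $g$ on $W_x$, defined over $F$.

Suppose that $b$ is not focal on $x$, and that its flag $(b,\xi)$ is ordinary. Near $b$ the space $\tau_x(\cdot)$ has constant dimension, so $\gamma_x$ is regular at $b$. Near $\xi$ the space $C_x(\cdot)$ has dimension one, so $\gamma_x^{-1}$ is regular at $\xi$. A rational map between projective spaces, written using coprime forms, is regular exactly where the forms do not all vanish. It follows that $H_x(b)\neq0$.

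Thus every rational zero of $H_x$ in $\PP(W_x)$ is either focal or belongs to a rational degenerate flag. By Warning's theorem there are $\gs q^{s-g}$ such zeros. Summing over $X$, and using (\ref{bad}) with $e=1$,
$$
Nq^{s-g}\ls\sum_{x\in X}(\phi_x+\psi_x)\ls q^{5s/2},
$$
which is (c).
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{proofs}

Suppose that Theorem~\ref{main2} fails for some $k$. Then for each $i$ there is a field $\F_{q_i}$ of characteristic at least $i$, and a $(k,1)$-family $X_i$ over it that is not a sunflower, with
$$
|X_i|>i\Big(q_i^{3k/2}+\max_{3\le m\le k,\ m\ \mathrm{odd}}M(m,q_i)\Big).
$$
This sequence satisfies (\ref{big}), and it contradicts part (a) of Lemma~\ref{key}.

Now let $k\ge6$, and write $u=\sqrt{k/2}$ and $\alpha=2k-1-u$. We have $\alpha\ge3k/2$, as $u^2-u\ge1$. If Theorem~\ref{main1} fails, then in the same way we obtain a sequence that satisfies (\ref{big}), and for which $q^\alpha=o(N)$. By part (b) of Lemma~\ref{key},
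$$
d,\,d'<2s-\alpha\le u-1.
$$
By part (c),
$$
\alpha<\frac{3s}2+dd'-1<\frac{3(k-1)}2+(u-1)^2-1=2k-\frac32-2u.
$$
This contradicts the definition of $\alpha$, and the proof is complete. \hfill $\square$

\section{Sharpness of two steps}\label{sharp}

The exponent in Lemma~\ref{local} cannot be lowered when $s=2l$. Let $K=\F_{q^{2l}}$, and write $\overline u=u^{q^l}$. Take $T=K^2$, and let $B$ be the symmetric $\F_q$--bilinear map associated with the Hermitian map
$$
(u,w)\mapsto(u\overline u,\,u\overline w,\,w\overline w).
$$
Let the $T_i$ be the 1--dimensional $K$--subspaces of $T$. The $E_i$ are then distinct 1--dimensional $\F_{q^l}$--subspaces, so the hypotheses hold, and $r=q^{s/2+l}+1$.

The square root in Theorem~\ref{main1} comes from applying Warning's theorem to a form of degree $dd'-1$. This step cannot be improved using only the degrees. Let $d\ge2$ and $s+1=d^2-1$, and regard $K=\F_{q^{s+1}}$ as a vector space over $\F_q$. The maps
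$$
\gamma(b)=b^{1+q+\cdots+q^{d-1}},\qquad\delta(b)=b^{1+q^d+\cdots+q^{d(d-1)}}
$$
are each given by coprime forms of degree $d$ over $\F_q$. Indeed, in the coordinates $b,b^q,\ldots,b^{q^s}$ they are given by monomials with no common factor. We have
$$
\delta(\gamma(b))=\mathrm{Norm}_{K/\F_q}(b)\,b.
$$
Thus $\gamma$ is a Cremona transformation of $\PP^s$, with $d=d'=\sqrt{s+2}$, which is a local isomorphism at every rational point. We do not claim that it arises from a large family.

\section{Final remarks}

Theorem~\ref{main2} reduces any further improvement of the exponent, down to $3k/2$, to a problem about matrices. Given an $(m,1)$-family in $\F_q^{2m}$, a random $m$--dimensional subspace is complementary to at least a quarter of the members on average, and these members are graphs of linear maps. Thus $M(m,q)$ is within a factor of four of the largest size of a set of $m\times m$ matrices over $\F_q$ whose pairwise differences all have rank $m-1$.

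It is essential that every pair of members meets in a point, and not only most pairs. Let $K=\F_{q^{k-1}}$. For $a,c\in K$, the subspaces $\{(\lambda,m,\lambda c+ma):\lambda\in\F_q,\ m\in K\}$ have dimension $k$, and there are $q^{2k-2}$ of them. Two of them meet in exactly a point whenever their values of $a$ differ.

The assumption on the characteristic is used for generic smoothness, for Fubini's theorem, and to ensure that a nonlinear variety has a nonzero second fundamental form. We have not treated fields of small characteristic, nor subspaces that meet in a fixed dimension greater than one. As the proof uses an ultraproduct, it does not give explicit values for the constants.

\begin{thebibliography}{99}

\bibitem{brsv} D. Bartoli, A.-E. Riet, L. Storme and P. Vandendriessche, {\it Improvement to the sunflower bound for a class of equidistant constant dimension subspace codes}, J. Geom. {\bf 112} (2021), Paper 12.

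\bibitem{bem} A. Beutelspacher, J. Eisfeld and J. M\"uller, {\it On sets of planes in projective spaces intersecting mutually in one point}, Geom. Dedicata {\bf 78} (1999), 143--159.

\bibitem{bdd} A. Blokhuis, M. De Boeck and J. D'haeseleer, {\it On the sunflower bound for $k$-spaces, pairwise intersecting in a point}, Des. Codes Cryptogr. {\bf 90} (2022), 2101--2111.

\bibitem{de} M. Deza, {\it Une propri\'et\'e extr\'emale des plans projectifs finis dans une classe de codes \'equidistants}, Discrete Math. {\bf 6} (1973), 343--352.

\bibitem{er} T. Etzion and N. Raviv, {\it Equidistant codes in the Grassmannian}, Discrete Appl. Math. {\bf 186} (2015), 87--97.

\bibitem{hr} E. Hrushovski, {\it On pseudo-finite dimensions}, Notre Dame J. Form. Log. {\bf 54} (2013), 463--495.

\bibitem{il} T. A. Ivey and J. M. Landsberg, {\it Cartan for beginners}, Graduate Studies in Mathematics {\bf 61}, Amer. Math. Soc., 2003.

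\bibitem{lr} J. M. Landsberg and C. Robles, {\it Fubini's theorem in codimension two}, J. Reine Angew. Math. {\bf 631} (2009), 221--235; arXiv:math/0509227.

\bibitem{lw} S. Lang and A. Weil, {\it Number of points of varieties in finite fields}, Amer. J. Math. {\bf 76} (1954), 819--827.

\bibitem{rs} F. Russo and A. Simis, {\it On birational maps and Jacobian matrices}, Compositio Math. {\bf 126} (2001), 335--358.

\bibitem{sa} E. Sato, {\it Projective manifolds swept out by large-dimensional linear spaces}, Tohoku Math. J. {\bf 49} (1997), 299--321.

\bibitem{ta} T. Tao, {\it Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets}, Contrib. Discrete Math. {\bf 10} (2015), 22--98.

\bibitem{wa} E. Warning, {\it Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg {\bf 11} (1935), 76--83.

\end{thebibliography}

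\end{document}
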